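\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cKbar}{\overline{\cK}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gg}{G^{\mathrm{g}}}
\newcommand{\ab}{\mathrm{ab}}
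\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Ub}{\overline{U}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Parametric units in families of number fields]
{On the index of parametric units in one-parameter families of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(t,X)\in\Z[t,X]$ be absolutely irreducible and monic of degree $d$ in
$X$, and let $K_n$ be the number field defined by $F(n,X)$. The units that exist
identically in $t$ specialize to a group of units of $K_n$. Let $j(n)$ be its
index in its saturation in the unit group of the maximal order. We prove that
$j(n)$ is effectively bounded for \emph{all} $n$, provided that the family has
no abelian subfamily. No condition is imposed on the square factors of the
discriminant. If the family has a full set of parametric units, primitive
monodromy and no multiple fiber, and $d\neq3,4,7$, then these units are
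fundamental for all but finitely many $n$. This applies to the fields of Ankeny,
Brauer and Chowla in every degree $d\ge5$. Next, in any family with a full set of
parametric units, abelian or not, the $K_n$ are pairwise non-isomorphic from an
effective point on, quadratic and quartic CM families excepted. For the simplest
cubic fields we do not obtain a bound for $j(n)$, but we bound effectively the
$n$ for which a given prime $p\ge5$ divides it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The families}
Let $F(t,X)\in\Z[t,X]$ be monic of degree $d\ge2$ in $X$ and irreducible over
$\Qbar$. Let $\cK=\Q(t,\theta)$, where $F(t,\theta)=0$. We call $\cK$ a
\emph{family}. Its group $U$ of \emph{parametric units} is the unit group of the
integral closure of $\Z[t]$ in $\cK$. It has the form $\{\pm1\}\times\Z^r$.

If $n$ is an integer and $F(n,X)$ is irreducible, let $K_n$ be the number field
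it defines. The substitution $t=n$ maps $U$ onto a subgroup $U(n)$ of
$O_{K_n}^\times$. Put
\[
  j(n)=\#\bigl(O_{K_n}^\times/U(n)\bigr)_{\mathrm{tors}} .
\]
Suppose that $F(t,X)$ has $r_1$ real roots and $r_2$ pairs of non-real roots for
all large real $t$. Then $r\le r_1+r_2-1$, and we call the family \emph{full} if
equality holds. In a full family and for large $n$, the polynomial $F(n,X)$ is
irreducible and $j(n)=[O_{K_n}^\times:U(n)]$ (Lemma~\ref{lem:full}). The equality
$j(n)=1$ then says that the parametric units give fundamental units of $K_n$.

Many full families are known, among them those of Ankeny, Brauer and Chowla
\cite{ABC}, Shanks \cite{Shanks}, Lehmer \cite{Lehmer,SW} and Ennola
\cite{Ennola}. The usual way to bound $j(n)$ is to bound the regulator from
below in terms of the discriminant of $K_n$, as in \cite{Silverman}. This works
when the discriminant is at least a fixed power of $n$. For the remaining $n$
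one needs, in general, the $abc$ conjecture.

Kimura and Umemoto \cite{KU2} avoid the discriminant for the complex cubic family
$X^3-3tX-t^3$, which has $r=1$. They prove that $j(n)<6082138$ for every $n$,
that $j(n)\le2$ with finitely many exceptions, and that only finitely many pairs
of these fields are isomorphic. We ask what is true for an arbitrary family, of
any degree and any unit rank.

\subsection{Results}
Let $\cK^{\ab}$ be the largest subfield of $\cK$ that is abelian over $\Q(t)$,
and put $U^{\ab}=U\cap\cK^{\ab}$. Define $j^{\ab}(n)$ like $j(n)$, with $U^{\ab}$
in place of $U$. A constant is \emph{effective} if it can be computed from $F$
and generators of $U$.

\begin{theoremA}\label{thmA}
There is an effective constant $C$ such that $j(n)\le C\,j^{\ab}(n)$ for every
integer $n$ for which $F(n,X)$ is irreducible. In particular, if
$U^{\ab}=\{\pm1\}$, then $j(n)$ is effectively bounded.
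\end{theoremA}

The condition $U^{\ab}=\{\pm1\}$ holds, for instance, if $d\ge3$ and $F$ has
Galois group $S_d$, or if $d$ is prime and $\cK/\Q(t)$ is not Galois. It cannot
be dropped (Example~\ref{ex:quartic}). For a full family that satisfies it, the
regulator of $K_n$ has order $(\log n)^r$ for all large $n$
(Corollary~\ref{cor:reg}).

To decide when $j(n)=1$ we look at the cover of the $t$-line given by
$\cKbar=\Qbar\cK$. Its \emph{monodromy group} $\Gg\subset S_d$ is the Galois
group of $F$ over $\Qbar(t)$. A \emph{multiple fiber} is a finite point $t_0$
above which the ramification indices have a common divisor greater than $1$.
There is none if no $F(t_0,X)$ is a proper power of a polynomial.

\begin{theoremA}\label{thmB}
Suppose that the family is full and has no multiple fiber. Then the following
hold for all but finitely many $n\ge1$.
\begin{enumerate}
\item No prime $p\ge5$ divides $j(n)$.
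\item If $\Gg$ is primitive and $d\notin\{3,4,7\}$, then $j(n)=1$.
\item Let $\Gg$ be primitive and let $t=\infty$ be unramified in $\cK$, as it is
  when $r_2=0$. Then $j(n)=1$ if $d\ge4$, and $j(n)$ is a power of $2$ if $d=3$.
\end{enumerate}
\end{theoremA}

The family of Kimura and Umemoto satisfies the hypotheses of (iii), and its index
is even for infinitely many $n$ \cite{KU1}. So the exception for $d=3$ does
occur. We do not know whether those for $d=4,7$ in (ii) do. The hypotheses of
Theorem~\ref{thmB} can be checked in all degrees at once for the following
classical fields.

\begin{theoremA}\label{thmC}
Let $d\ge5$, let $a_1,\dots,a_{d-1}$ be distinct integers, and let
$\varepsilon=\pm1$. For $n\in\Z$ let $\theta$ be a root of
\[
  (X-n)(X-a_1)\cdots(X-a_{d-1})+\varepsilon .
\]
For all but finitely many $n$, the numbers $\theta-a_1,\dots,\theta-a_{d-1}$ form
a system of fundamental units of the maximal order of $\Q(\theta)$.
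\end{theoremA}

The next result answers the isomorphism problem for full families, up to an
effectively bounded set. Abelian families are allowed.

\begin{theoremA}\label{thmD}
Let the family be full, with $d\ge3$. Exclude the case in which $K_n$ is a
quartic CM field for all large $n$. There is an effective constant $n_1$ such
that $K_n\not\cong K_{n'}$ whenever $1\le n<n'$ and $n'\ge n_1$.
\end{theoremA}

This applies, for example, to Lehmer's cyclic quintic fields. For the index in an
abelian family, on the other hand, Theorem~\ref{thmA} says nothing. The best
known example is the family of simplest cubic fields. Louboutin
\cite{Louboutin2020} found seven $n\ge-1$ with $j(n)>1$ there, and asked whether
there are others. We cannot answer this, but we can treat the primes one at a
time.

\begin{theoremA}\label{thmE}
Let $F=X^3-tX^2-(t+3)X-1$ and let $p\ge5$ be a prime. The integers $n\ge1$ with
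$p\mid j(n)$ are bounded by a number that can be computed from $p$.
\end{theoremA}

\begin{remark}
No proof below uses a conjecture or a machine computation. Theorem~\ref{thmA}
rests on Baker's theory (Theorem~\ref{thm:baker}). Theorem~\ref{thmD} uses in
addition a theorem of Amoroso, Masser and Zannier (Theorem~\ref{thm:amz}), and
Theorem~\ref{thmE} uses Herbrand's theorem. These three results are effective.
Theorems~\ref{thmB} and~\ref{thmC} combine Theorem~\ref{thmA} with Siegel's
theorem on integral points, and they are not effective.
\end{remark}

\subsection{Relation to known results}
The closest general result is due to Amoroso, Masser and Zannier
\cite[Theorem~2.3]{AMZpencils}, as corrected in \cite{AMZpencils2}. For full
families they bound the index of the parametric units in the unit group of the
\emph{equation order} $\Z[X]/(F(n,X))$. The discriminant of that order is a
polynomial in $n$. For the maximal order, the unconditional results covering all
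large $n$ that we know of concern particular families. The case of Ennola's cubic
family shows the difficulty. Louboutin \cite{Louboutin2021} proved $j(n)=1$ for
large $n$ under the $abc$ conjecture. His work and that of Choi and Kim
\cite{ChoiKim} show that each fixed prime divides $j(n)$ only finitely often.
Ennola's conjecture itself is the subject of a recent preprint of Lu
\cite{LuEnnola}, and we claim nothing new for that family.

The isomorphism problem has also been solved family by family: by Okazaki and
Hoshi for the simplest cubic fields \cite{Hoshi}, by Zhang for the simplest
quartic fields \cite{Zhang}, and by Lu for Ennola's fields \cite{LuNagell}. These
results give complete lists of coincidences, which Theorem~\ref{thmD} does not.
In the setting of Theorem~\ref{thmE}, the $n$ with $p\mid j(n)$ were determined
for $p=2,3,7$ by Louboutin \cite{Louboutin2020} and for $p=13$ by Lu
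\cite{LuShanks}.

Several ideas come from elsewhere. Kimura and Umemoto apply Baker's theory to a
quotient of two conjugates of their unit, which is close to a constant. Their
curves $C_q$ are the model for \S\ref{sec:kummer}. The use of the geometry of
numbers to make one height in a linear form small is familiar from
\cite{Bombieri}. In higher rank it is not clear that a $p$-th power near a
constant exists at all. The observation behind Theorem~\ref{thmA} is that the
Galois action supplies one, unless that action is abelian. The combination of
Siegel's theorem with monodromy follows M\"uller \cite{Muller}. The function
$\delta$ of \S\ref{sec:shanks} is the cyclic quantum dilogarithm of \cite{CGZ}.
The argument there joins Runge's method to cyclotomic class groups, as does
Mih\u ailescu's proof of Catalan's conjecture \cite{Mihailescu}.

\subsection{Outline}
\S\ref{sec:setup} computes the heights of specialized units.
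Theorem~\ref{thmA} is proved in \S\ref{sec:index}, Theorem~\ref{thmB} in
\S\ref{sec:kummer} and Theorem~\ref{thmC} in \S\ref{sec:abc}. The proofs of
Theorems~\ref{thmD} and~\ref{thmE}, in \S\S\ref{sec:iso}--\ref{sec:shanks},
depend only on \S\ref{sec:setup}.

\section{Setup}\label{sec:setup}

\subsection*{Conventions}
We write $h$ for the absolute logarithmic height. The constants implied by $O$
and $\ll$ are effective. So is the threshold $n_0$, which we enlarge finitely
many times without comment.

We regard algebraic functions of $t$ as Puiseux series in $1/t$ with algebraic
coefficients. They converge for large real $t$, where we take the positive roots
of $t$. For $f\neq0$ write
\[
  f=c(f)\,t^{\deg f}f^*,\qquad c(f)\in\Qbar^\times,\quad\deg f\in\Q,\quad
  f^*=1+(\text{negative powers of }t).
\]

Let $\cM$ be a finite Galois extension of $\Q(t)$ with group $\Gamma$, and let
$\Gamma_\infty=\{\sigma:\deg\circ\,\sigma=\deg\}$ be the decomposition group at
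infinity. For large $n$, evaluation at $n$ maps the integral closure of $\Q[t]$
in $\cM$ onto a Galois number field $M_n\subset\mathbb{C}$. We identify
$\Gal(M_n/\Q)$ with the decomposition group $\Gamma_n\subset\Gamma$, so that
$\sigma(f(n))=(\sigma f)(n)$. The following is a form of Runge's method.

\begin{lemma}\label{lem:runge}
If $n$ exceeds a bound computable from $\cM$, then $\Gamma=\Gamma_\infty\Gamma_n$.
\end{lemma}

\begin{proof}
Let $J$ be a subgroup with $\Gamma_\infty J\neq\Gamma$. Then the fixed field
$\cM^J$ has a place above $t=\infty$ other than the one given by $\deg$. By
Riemann--Roch it contains a non-constant function $g$ with no pole outside that
other place. After multiplication by an integer, $g$ is integral over $\Z[t]$.
If $\Gamma_n=J$, then $g(n)\in\Z$. Also $g(n)$ is bounded, as $\deg g\le0$. Since
$g$ takes each value only finitely often, this bounds $n$. There are finitely
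many $J$.
\end{proof}

Let $\theta=\theta_1,\dots,\theta_d$ be the roots of $F$, let $\cL$ be the field
they generate over $\Q(t)$, and put $G=\Gal(\cL/\Q(t))$ and $H=\Gal(\cL/\cK)$.
We use the notation $G_\infty$, $G_n$, $L_n$ as above, and we take
$K_n=\Q(\theta_1(n))$. Let $e$ be the ramification index of $\cL$ at infinity.

Let $\Lambda\subset\cL^\times$ be the group generated by the conjugates of the
elements of $U$. Put $V=\Lambda\otimes\Q$, written additively, and let $\Lb$ and
$\Ub$ be the images of $\Lambda$ and $U$ in $V$. The maps
\[
  f\mapsto\deg f,\qquad f\mapsto\ell_t(f):=\log f^*(t),\qquad
  f\mapsto f(n)\in O_{L_n}^\times\otimes\Q
\]
extend linearly to $V$. The height extends to $O_{L_n}^\times\otimes\Q$ by
homogeneity. Put
\[
  V^0=\{x\in V:\deg x=0\},\qquad
  \|x\|=\frac1{2|G|}\sum_{\sigma\in G}|\deg\sigma x| .
\]
If $f\in\Lambda$ has degree $0$, then $f(n)=c(f)\exp\ell_n(f)$.

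\begin{lemma}\label{lem:height}
The constants in $\Lambda$ are roots of unity, and $\|\cdot\|$ is a norm on
$V\otimes\R$. For $n\ge n_0$, $x\in V$ and $f\in\Lambda$ we have
\begin{gather}
  |\ell_n(x)|\ll\|x\|\,n^{-1/e},\qquad h(c(f))\ll\|f\|,\label{eq:small}\\
  \log|x(n)|=(\deg x)\log n+O(\|x\|),\label{eq:log}\\
  h(x(n))=\|x\|\,(\log n+O(1)).\label{eq:height}
\end{gather}
In particular $x\mapsto x(n)$ is injective on $V$.
\end{lemma}

\begin{proof}
The group $\Gg$ is transitive on the roots, and every $u\in U$ has norm $\pm1$
over $\Q(t)$. So $\prod_{\sigma\in\Gg}\sigma f=\pm1$ for every $f\in\Lambda$. If
$f$ is constant, it follows that $f$ is a root of unity. If $\|f\|=0$, then $f$
has no zero or pole, so it is constant. Thus the rational linear forms
$\deg\circ\,\sigma$ have no common zero on $V\setminus\{0\}$, and $\|\cdot\|$ is
a norm.

The estimates \eqref{eq:small} and \eqref{eq:log} hold for the elements of a
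basis, and follow in general by linearity. Since $x(n)$ is a rational power of a
unit,
\[
  h(x(n))=\frac1{2|G_n|}\sum_{\sigma\in G_n}\bigl|\log|(\sigma x)(n)|\bigr|
  =\frac{\log n}{2|G_n|}\sum_{\sigma\in G_n}|\deg\sigma x|+O(\|x\|).
\]
Here $\deg\sigma x$ depends only on the coset $G_\infty\sigma$. By
Lemma~\ref{lem:runge}, $G_n$ meets every such coset, and it meets them all in
equally many elements. So the average over $G_n$ equals the average over $G$.
\end{proof}

\begin{lemma}\label{lem:full}
We have $r\le r_1+r_2-1$. Suppose that the family is full. Then $e\le2$, and
$e=1$ if $r_2=0$. For $n\ge n_0$ the polynomial $F(n,X)$ is irreducible and
$U(n)$ has finite index in $O_{K_n}^\times$.
\end{lemma}

\begin{proof}
The places of $\cK$ above infinity correspond to the orbits of $G_\infty$ on the
roots, and $r$ is less than their number. Complex conjugation of the coefficients
defines an element $\iota$ of $G_\infty$, which has $r_1+r_2$ orbits. This proves
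the inequality.

If equality holds, then $G_\infty$ and $\langle\iota\rangle$ have the same
orbits. The inertia group is a cyclic subgroup of $G_\infty$, so the assertions
on $e$ follow. Moreover $\iota\in G_n$, and Lemma~\ref{lem:runge} gives
$G\theta=G_nG_\infty\theta=G_n\theta$. So $F(n,X)$ is irreducible. Finally $U(n)$
has rank $r$ by Lemma~\ref{lem:height}.
\end{proof}

We use Baker's theory in the following form.

\begin{theorem}[Baker--W\"ustholz \cite{BW}]\label{thm:baker}
Let $\alpha_1,\dots,\alpha_m$ be non-zero elements of a number field of degree at
most $D$ contained in $\mathbb{C}$. Let $b_1,\dots,b_m$ be integers with
$|b_i|\le B$, where $B\ge3$. If $\beta=\prod\alpha_i^{b_i}\neq1$, then
\[
  \log|\beta-1|\ \ge\ -C(m,D)\,\log B\,\prod_{i=1}^m\max\{1,h(\alpha_i)\},
\]
where $C(m,D)$ is computable.
\end{theorem}

\section{The bound for the index}\label{sec:index}

For $n\ge n_0$ put
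\[
  \Lambda_n=\{x\in V: x(n)\text{ is the image of an element of }O_{L_n}^\times\}.
\]
This group contains $\Lb$. We first show that it is not much larger than $\Lb$
along the hyperplane $V^0$.

\begin{proposition}\label{prop:key}
There is an effective integer $m_0\ge1$ such that
$m_0(\Lambda_n\cap V^0)\subset\Lb$ for all $n\ge n_0$.
\end{proposition}

\begin{proof}
We may assume $s:=\dim V^0\ge1$. Choose $f_1,\dots,f_s\in\Lambda$ whose images
form a basis of $\Lb\cap V^0$. Let $x\in\Lambda_n\cap V^0$ have order $N\ge3$
modulo $\Lb$. It suffices to prove $N\ll1$.

The lattice $(\Lb\cap V^0)+\Z x$ has covolume $1/N$ with respect to our basis. By
Minkowski's theorem it contains a non-zero vector
\[
  y=\sum_{i=1}^s\frac{b_i}N\,f_i,\qquad b_i\in\Z,\quad|b_i/N|\le N^{-1/s}.
\]
Let $\eta\in O_{L_n}^\times$ represent $y(n)$. It is not a root of unity and its
degree is at most $|G|$. So Northcott's theorem and \eqref{eq:height} give
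\begin{equation}\label{eq:eta}
  1\ll h(\eta)\ll N^{-1/s}\log n .
\end{equation}
In particular $N\ll(\log n)^s$.

Put $f=\prod f_i^{b_i}$. Then $f(n)=\zeta\eta^N$ for a root of unity
$\zeta\in L_n$. Consider
\[
  \beta=\frac{f(n)}{c(f)}=\zeta\,\eta^N\prod_{i=1}^sc(f_i)^{-b_i}=\exp\ell_n(f).
\]
By \eqref{eq:small} we have $|\beta-1|\ll Nn^{-1/e}$, so
$|\beta-1|\le n^{-1/(2e)}$ for $n\ge n_0$. Also $\beta\neq1$, because
$h(f(n))>h(c(f))$ by \eqref{eq:small} and \eqref{eq:height}. The numbers $\zeta$,
$\eta$ and $c(f_i)$ lie in a field of bounded degree, and all except $\eta$ have
bounded height. Theorem~\ref{thm:baker} and \eqref{eq:eta} therefore give
\[
  \log n\ \ll\ h(\eta)\log N\ \ll\ N^{-1/s}(\log N)\log n .
\]
Hence $N\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For each single $n$ the number $j(n)$ is computable, and we may replace $t$ by
$-t$. So we may assume $n\ge n_0$. Let $U_n$ be the group of $x\in\Ub\otimes\Q$
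for which $x(n)$ is the image of a unit of $K_n$. It is finitely generated. Put
$U_n^{\ab}=U_n\cap(\Ub{}^{\ab}\otimes\Q)$, where $\Ub{}^{\ab}$ is the image of
$U^{\ab}$. If $K_n$ contains $w$ roots of unity, then $w\ll1$ and
\[
  j(n)=\tfrac w2\,[U_n:\Ub],\qquad
  j^{\ab}(n)=\tfrac w2\,[U_n^{\ab}:\Ub{}^{\ab}] .
\]
So it suffices to bound the index of $\Ub+U_n^{\ab}$ in $U_n$.

Let $\sigma\in G$, say $\sigma\theta=\theta_i$. Since $F(n,X)$ is irreducible,
there is an embedding $K_n\to L_n$ with $\theta_1(n)\mapsto\theta_i(n)$. It sends
$u(n)$ to $(\sigma u)(n)$ for all $u\in U$. Hence $\sigma U_n\subset\Lambda_n$.
Thus $S=\sum_{\sigma\in G}\sigma U_n$ is a $G$-stable lattice with
$\Lb\subset S\subset\Lambda_n$.

Put $A=S/\Lb$. The degree maps $A$ onto the cyclic group $\deg S/\deg\Lb$, and
the kernel is killed by $m_0$, by Proposition~\ref{prop:key}. So $m_0A$ is
cyclic. It is also $G$-stable, and the automorphism group of a cyclic group is
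abelian. Hence the commutator subgroup $G'$ of $G$ acts trivially on $m_0A$.

Now let $x\in U_n$ and put $y=\sum_{\tau\in G'}\tau x\in\Lambda_n$. We have just
seen that $m_0(x-\tau x)\in\Lb$ for $\tau\in G'$. Summing over $\tau$ gives
$m_0(|G'|x-y)\in\Lb$. The group $H$ fixes $x$. It also fixes $y$, because $G'$ is
normal. The operator $\sum_{\sigma\in H}\sigma$ maps $\Lb$ into $\Ub$, so
\begin{equation}\label{eq:trace}
  m_0|H|\,(|G'|x-y)\in\Ub .
\end{equation}
For $u\in U$, the product $\prod_{\tau\in G'}\tau u$ is a parametric unit fixed
by $G'H$, so it lies in $U^{\ab}$. Therefore $y\in\Ub{}^{\ab}\otimes\Q$. Take a
unit of $L_n$ that represents $y(n)$. A power of it lies in $K_n$, so its norm to
$K_n$ represents $[L_n:K_n]\,y(n)$. As $[L_n:K_n]$ divides $|H|$, we get
$|H|y\in U_n^{\ab}$.

By \eqref{eq:trace}, the integer $m_0|H||G'|$ kills $U_n/(\Ub+U_n^{\ab})$. This
group is generated by $r$ elements, so its order is bounded. Finally, if
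$U^{\ab}=\{\pm1\}$, then $j^{\ab}(n)=w/2\ll1$.
\end{proof}

\begin{corollary}\label{cor:reg}
Let the family be full, with $U^{\ab}=\{\pm1\}$, and let $n\ge n_0$. Then the
regulator $R_n$ of $K_n$ satisfies $(\log n)^r\ll R_n\ll(\log n)^r$. Every unit
$\xi$ of $K_n$ of infinite order has $h(\xi)\gg\log n$.
\end{corollary}

\begin{proof}
The divisors of the elements of $U$ have finite index in the group of divisors of
degree $0$ supported at infinity. So, by \eqref{eq:log}, the regulator of $U(n)$
is $(\kappa+O(1/\log n))(\log n)^r$ with $\kappa>0$. Now apply
Theorem~\ref{thmA}. For the last assertion apply \eqref{eq:height} to
$\xi^{j(n)}\in U(n)$.
\end{proof}

\section{The Kummer covers}\label{sec:kummer}

In this section the family is full and has no multiple fiber.

\begin{lemma}\label{lem:fiber}
Let $\cE\neq\Qbar(t)$ be a finite Galois extension of $\Qbar(t)$. Then
$\cE\cKbar/\cKbar$ is ramified at some finite place. In particular
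$\cE\not\subset\cKbar$. Consequently $\cK^{\ab}=\Q(t)$ and $d\ge3$.
\end{lemma}

\begin{proof}
The affine line is simply connected, so $\cE$ has ramification index $k>1$ above
some finite point. Some place of $\cKbar$ above that point has a ramification
index not divisible by $k$. This place ramifies in $\cE\cKbar$. For the last
sentence, note that $\cK$ contains no constants outside $\Q$.
\end{proof}

So $j(n)$ is bounded, by Theorem~\ref{thmA}, and only finitely many primes have
to be considered. \emph{Fix a prime $p$ that divides $j(n)$ for infinitely many
$n\ge1$.} For each such $n$ there is a unit $\xi_n\notin U(n)$ of $K_n$ with
$\xi_n^p\in U(n)$. Since $U/U^p$ is finite, we may pass to an infinite set of $n$
and assume that
\[
  \xi_n^p=u(n)\quad\text{for a fixed }u\in U .
\]

Let $u_i$ be the conjugate of $u$ corresponding to $\theta_i$. Let $\Omega$ be
the set of tuples $(\xi_1,\dots,\xi_d)$ of algebraic functions with
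$\xi_i^p=u_i$. The absolute Galois group $\Pi$ of $\Qbar(t)$ permutes the indices
through its quotient $\Gg$, and acts on $\Omega$ by
$(g\cdot\xi)_{g(i)}=g(\xi_i)$. The set $\Omega$ is a torsor under $\mu_p^d$, and
$\Pi$ acts on it by affine maps whose linear parts permute the coordinates. The
kernel of $\Pi\to\Gg$ acts by translations, through a $\Gg$-stable subgroup
$T\subset\mu_p^d$. We identify $\mu_p$ with the group of constant vectors in
$\mu_p^d$.

\begin{lemma}\label{lem:orbit}
There is an orbit $\cX$ of $\Pi$ in $\Omega$ with
\[
  |\cX|\ge2,\qquad |T|\le|\cX|\le2ep,\qquad|\cX/T|\le2e .
\]
\end{lemma}

\begin{proof}
The equation $(z_0+z_1\theta+\dots+z_{d-1}\theta^{d-1})^p=u$ in the unknowns
$z_k$ defines a curve over $\Q$. It is a finite \'etale cover of the part of the
$t$-line where the discriminant of $F$ does not vanish. Its geometric generic
fiber is $\Omega$, via $\xi_i=\sum z_k\theta_i^k$. Each $\xi_n$ gives a rational
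point above $t=n$. Infinitely many of these points lie on one component $Z$.
Being smooth and having a rational point, $Z$ is geometrically irreducible. So it
corresponds to an orbit $\cX$.

If $|\cX|=1$, then $Z$ is given by an element $\xi\in\cK$ with $\xi^p=u$. Then
$\xi\in U$ and $\xi_n=\xi(n)\in U(n)$, which is false. So $|\cX|\ge2$.

Siegel's theorem \cite[Ch.~7]{Serre} says that a non-constant function on a
curve that takes integer values at infinitely many rational points has at most
two poles. We apply it to $t$ on $Z$. It shows that a generator $\gamma$ of the
inertia group at infinity has at most two cycles on $\cX$. Now $\gamma^e$ acts as
an element of $T$. So the cycles of $\gamma$ have length at most $ep$ on $\cX$,
and at most $e$ on $\cX/T$. Finally, $T$ acts freely on $\cX$.
\end{proof}

Let $\cY$ be the image of $\cX$ in $\Omega/\mu_p$.

\begin{lemma}\label{lem:diag}
\begin{enumerate}
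\item If $|T|\le p$, then $T\subset\mu_p$. In this case $|\cY|\le2e$, and $\Pi$
  acts on $\cY$ through $\Gg$.
\item If $p\nmid|\cY|$, then $\Pi$ has a fixed point in $\Omega$.
\item If $\Pi$ has a fixed point in $\Omega$, then $p\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T$ be generated by $z\neq1$. The group $\Gg$ acts on $T$ by a character
$\psi\colon\Gg\to\mathbf{F}_p^\times$. By transitivity every coordinate of $z$ is
different from $1$. So $\psi$ is trivial on the stabilizer of the first index,
and cuts out a subfield of $\cKbar$. By Lemma~\ref{lem:fiber}, $\psi=1$. Hence
$z$ is constant. The remaining assertions follow from Lemma~\ref{lem:orbit}.

(ii) The set $\Omega/\mu_p$ is an affine space over $\mathbf{F}_p$, and $\Pi$
fixes the barycenter of $\cY$. Let $\xi\in\Omega$ lie above it. Then
$g\cdot\xi=\chi(g)\xi$ for a character $\chi\colon\Pi\to\mu_p$. If $g$ fixes
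$\cKbar$, this gives $g(\xi_1)=\chi(g)\xi_1$. So the field $\cE$ cut out by
$\chi$ satisfies $\cE\cKbar=\cKbar(\xi_1)$. As $\xi_1^p=u$ has no zero or pole at
a finite place, this extension of $\cKbar$ is unramified at all finite places. By
Lemma~\ref{lem:fiber}, $\chi=1$.

(iii) The first coordinate of a fixed point is a $p$-th root of $u$ in $\cKbar$.
By Hilbert's Theorem~90, $u=cv^p$ with $c\in\Q^\times$ and $v\in\cK$. Then
$a_n=\xi_n/v(n)\in K_n$ is a root of $X^p-c$. It is not rational, since otherwise
$a_nv\in U$ and $\xi_n\in U(n)$. So $\Q(a_n)$ has degree at least $p-1$. If
$p\ge5$, this field has a unit of infinite order. There are only finitely many
possibilities for the field, so this contradicts Corollary~\ref{cor:reg} for
large $n$.
\end{proof}

A non-trivial normal subgroup of a primitive group is transitive. So if $\Gg$ is
primitive, it acts faithfully on every $\Gg$-stable subset of $\mu_p^d$ that
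contains a non-constant vector. We use this three times below.

\begin{lemma}\label{lem:primitive}
If $\Gg$ is primitive and $T\subset\mu_p$, then $\Gg$ embeds in $S_{2e}$.
\end{lemma}

\begin{proof}
First let $p\nmid|\cY|$. The fixed point of Lemma~\ref{lem:diag}(ii) identifies
$\Omega$ with $\mu_p^d$ as a $\Pi$-set, and $T=1$. So $\cX$ is an orbit of $\Gg$
in $\mu_p^d$ with $2\le|\cX|\le2e$. Its elements are not constant, so the action
on it is faithful.

Now let $p$ divide $|\cY|$. Then $|\cY|\in\{2,3,4\}$ is a power of $p$. Let $N$
be the kernel of the action of $\Gg$ on $\cY$. We must show that $N=1$. Suppose
not, so that $N$ is transitive on the $d$ indices.

Let $W$ be the group of $z\in\mu_p^d$ whose class modulo $\mu_p$ is fixed by $N$.
It is $\Gg$-stable. It contains the quotient of any two points of $\cX$, and so
it contains a non-constant vector. Hence $N$ acts faithfully on $W$. As $N$ acts
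trivially on $\mu_p$ and on $W/\mu_p$, it is a $p$-group.

The quotient $\Gg/N$ is a transitive subgroup of $S_2$, $S_3$ or $S_4$. By
inspection it has a non-trivial normal $p$-subgroup. The inverse image $P$ of
that subgroup is a normal $p$-subgroup of $\Gg$ with $|P|>|N|\ge d$. But the
center of $P$ is non-trivial and normal in $\Gg$, hence transitive. So $P$ acts
freely and $|P|\le d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Recall that $e\le2$. Suppose $p\ge5$. Then $|T|\le4p<p^2$, so $T\subset\mu_p$ and
$|\cY|\le4<p$ by Lemma~\ref{lem:diag}(i). Parts (ii) and (iii) of that lemma now
give a contradiction. This proves (i).

Let $\Gg$ be primitive. Suppose first that $T\subset\mu_p$. By
Lemma~\ref{lem:primitive}, $\Gg$ embeds in $S_{2e}$. As $d\ge3$, this forces
$e=2$. A maximal subgroup of a subgroup of $S_4$ has index at most $4$, so
$d\le4$.

Suppose now that $T\not\subset\mu_p$. Then $p^2\le|T|\le2ep$. Hence
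$|T|\in\{4,8,9\}$, and $|T|=4$ if $e=1$. The group $\Gg$ acts faithfully on $T$.
The $d$ coordinate functions $T\to\mu_p$ are non-trivial by transitivity. They
are not all equal, so by primitivity they are distinct. Thus $d\le|T|-1$.

If $|T|=4$, then $p=2$ and $d=3$. For the other two cases recall that a primitive
group of degree $5$ or $6$ has order divisible by $5$, and one of degree $7$ or
$8$ has order divisible by $7$ \cite[Table~2.1]{DM}. If $|T|=8$, then $|\Gg|$
divides $|\mathrm{GL}_3(\mathbf{F}_2)|=168$, so $d\in\{3,4,7\}$. If $|T|=9$, then
$|\Gg|$ divides $|\mathrm{GL}_2(\mathbf{F}_3)|=48$, so $d\le4$.

In all cases $d\in\{3,4,7\}$, and if $e=1$ then $(d,p)=(3,2)$. This proves (ii)
and (iii).
\end{proof}

\section{The fields of Ankeny, Brauer and Chowla}\label{sec:abc}

Put $Q=\prod_{i=1}^{d-1}(X-a_i)$ and $F=(X-t)Q+\varepsilon$. Then
$\cK=\Q(\theta)$ and $t=\theta+\varepsilon/Q(\theta)$. This function has simple
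poles at $a_1,\dots,a_{d-1},\infty$. So every parametric unit is a constant times
a product of powers of the $\theta-a_i$. These are themselves parametric units,
because $F(t,a_i)=\varepsilon$. Hence
$U=\langle-1,\theta-a_1,\dots,\theta-a_{d-1}\rangle$, and the family is full with
$r_2=0$.

\begin{lemma}\label{lem:abc}
If $d\ge5$, then there is no multiple fiber and $\Gg$ is primitive.
\end{lemma}

\begin{proof}
Suppose that $F(t_0,X)=R^k$, with $k$ prime and $R\in\mathbb{C}[X]$ monic. Then
\[
  (X-t_0)\,Q=\prod_{\zeta^k=\varepsilon}(R-\zeta).
\]
All the factors but one divide $Q$, and so lie in $\Z[X]$. If $k$ is odd, this
holds for two neighboring values of $\zeta$. Then $2\sin(\pi/k)$ is an integer,
which is false.

So $k=2$ and $d\ge6$. For one $\zeta$ we have $R-\zeta=\prod_{i\in I}(X-a_i)$,
with $|I|=d/2\ge3$. Each of the other $d/2-1\ge2$ roots $a$ of $Q$ satisfies
$\prod_{i\in I}|a-a_i|=2$. This forces
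$\{a_i:i\in I\}=\{a-1,a+1,a\pm2\}$ for one choice of sign. But this set
determines $a$, as its only gap. So there is no multiple fiber.

If $\Gg$ is imprimitive, then by L\"uroth's theorem $t=g(y)$ with
$y\in\Qbar(\theta)$, where $g$ is a rational function of degree $k$ and $1<k<d$.
The poles of $t$ are simple. So, after a fractional linear change of $y$, we have
$y=A_1(\theta)/A_0(\theta)$ with coprime monic polynomials of degrees $d/k$ and
$d/k-1$. Then $g(y)/y\to1$ as $y\to\infty$, and $g$ has $k-1$ finite poles
$\beta_i$, all simple. Comparing poles gives
\[
  Q=A_0P,\qquad P=\prod_{i=1}^{k-1}(A_1-\beta_iA_0).
\]
Let $a$ be a root of $A_0$, and evaluate $Qt=A_1P\,g(y)/y$ at $\theta=a$. We get
$\varepsilon=A_1(a)P(a)=A_1(a)^k$. Hence $|P(a)|=1$. But $P(a)$ is a product of
$d-d/k\ge3$ distinct integers $a-a_i$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
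For $n\ge1$ apply Theorem~\ref{thmB}(iii) and Lemma~\ref{lem:abc}. The
substitution $(t,X)\mapsto(-t,-X)$ gives a family of the same form, and this
covers the negative $n$.
\end{proof}

\begin{example}\label{ex:quartic}
Theorem~\ref{thmC} fails for $d=4$. Take $Q=X(X^2-1)$ and $\varepsilon=1$. The
unit $y=(\theta-1)(\theta+1)/\theta$ satisfies $y+y^{-1}=t$, so it lies in
$U^{\ab}$. Let $\alpha=(3+\sqrt5)/2$ and $n=\alpha^k+\alpha^{-k}$. Then
$y(n)=\alpha^{\pm k}$ and $\alpha\in K_n$, so $j(n)\ge k$ for large $k$.
\end{example}

\section{Isomorphisms between the fields \texorpdfstring{$K_n$}{K\_n}}
\label{sec:iso}

In this section we assume the hypotheses of Theorem~\ref{thmD}. They imply
$\dim V\ge2$. Indeed $r\ge1$. If $\dim V=1$, then $r=1$ and $G$ acts on $V$ by
$\pm1$. Then $K_n$ has unit rank one and contains a real quadratic field, so it
is a quartic CM field, which we excluded. In particular $V^0\neq0$.

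We need the following result \cite[Theorem~1.4 of the arXiv version]{AMZ}.

\begin{theorem}[Amoroso--Masser--Zannier]\label{thm:amz}
Let $h$ be a height attached to a divisor of degree $1$ on a smooth projective
curve over $\Qbar$. Let $f_1,\dots,f_m$ be non-zero functions on the curve, with
some ratio $f_k/f_l$ non-constant. There is a computable constant $C$ with the
following property. Let $N\ge C$ be an integer and
$\alpha\in\mathbf{P}^{m-1}(\Qbar)$. If an algebraic point $P$ satisfies
$\sum_k\alpha_kf_k(P)^N=0$, and no proper subsum vanishes, then
$h(P)\le m\,h(\alpha)/N+C$.
\end{theorem}

\subsection{Reformulation}
Let $n<n'$ and $K_n\cong K_{n'}$. It suffices to bound $n$ effectively. For
suppose that $n$ is fixed, and choose a non-constant $f\in\Lambda$ of degree $0$.
Then $f(n')$ is a unit of a fixed field, the normal closure of $K_n$. By
\eqref{eq:height} its exponents with respect to fixed fundamental units are
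$O(\log n')$. Since $0<|f(n')/c(f)-1|\ll(n')^{-1/e}$, Theorem~\ref{thm:baker}
gives $\log n'\ll\log\log n'$.

So assume $n\ge n_0$; we shall reach a contradiction. We have $L_n=L_{n'}$. As
the family is full, the images of $V$ under $x\mapsto x(n)$ and $x\mapsto x(n')$
coincide. Indeed, each is spanned by the units of the subfields of $L_n$
isomorphic to $K_n$. Hence there is $\phi\in\mathrm{GL}(V)$ with
$x(n')=(\phi x)(n)$ for all $x\in V$. Put $\rho=\log n'/\log n\ge1$. By
\eqref{eq:height},
\begin{equation}\label{eq:phi}
  \|\phi x\|=\rho\,\|x\|\,\bigl(1+O(1/\log n)\bigr).
\end{equation}

\subsection{Comparison of the two parameters}

\begin{lemma}\label{lem:rho}
$\rho\ll1$.
\end{lemma}

\begin{proof}
Take two elements of $\Lambda$ that are independent in $V$. They are
algebraically dependent over $\Q$. This gives a fixed relation
$\sum_{k=1}^m\gamma_kg_k=0$, where $\gamma_k\in\Q^\times$ and the
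$g_k\in\Lambda$ are distinct in $V$. We choose it so that no proper subsum
vanishes identically. Then none vanishes at $n'\ge n_0$.

Let $Q$ be a large integer. The implied constants below do not depend on it. By
Dirichlet's theorem there are $1\le q\le Q^{m\dim V}$ and $f_k\in\Lambda$ with
\[
  \|q\rho^{-1}\phi g_k-f_k\|\ll1/Q\qquad(1\le k\le m).
\]
By \eqref{eq:phi}, $\|f_k\|\ll q$, and $\|f_1-f_2\|>0$ if $Q$ is large. So the
$f_k$ lie in a finite set depending only on $Q$, and $f_1/f_2$ is not constant.

Put $N=\lfloor\rho/q\rfloor$ and $\alpha_k=\gamma_kg_k(n')/f_k(n)^N$. Then
$\sum_k\alpha_kf_k(n)^N=0$, and no proper subsum vanishes. We have
$\|\phi g_k-Nf_k\|\ll N/Q+q$, so \eqref{eq:height} gives
$h(\alpha)\ll(N/Q+q)\log n$.

Apply Theorem~\ref{thm:amz} to the curve with function field $\Qbar\cL$, at the
point given by evaluation at $n$. This point has height $\gg\log n$. We obtain a
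computable $C(Q)$ such that $N\ge C(Q)$ implies
\[
  \log n\ll\Bigl(\frac1Q+\frac qN\Bigr)\log n+C(Q).
\]
Fix $Q$ large. For $n\ge n_0$ the inequality is then false unless $N\ll1$. Hence
$\rho<q(N+1)\ll1$.
\end{proof}

\begin{lemma}\label{lem:exact}
There is a linear map $\psi\colon V^0\to V^0$ with
\[
  \ell_{n'}(x)=\ell_n(\psi x),\qquad\|\psi x\|\ge\|x\|\qquad(x\in V^0).
\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_s\in\Lambda$ give a basis of $\Lb\cap V^0$. By \eqref{eq:log} we
have $\log|f_i(n')|\ll1$. By the same estimate at $n$ and Lemma~\ref{lem:rho},
$\deg(\phi f_i)\ll1/\log n$. So $\phi f_i$ lies within $O(1/\log n)$ of $V^0$.

Let $Q$ again be a large integer, on which the implied constants do not depend at
first. By Dirichlet's theorem there are $1\le q\le Q^{s^2}$ and $g_i\in\Lambda$
of degree $0$ with
\[
  \|q\phi f_i-g_i\|\ll1/Q+q/\log n,\qquad\|g_i\|\ll q .
\]
Put $\eta_i=f_i(n')^q/g_i(n)$, which represents $(q\phi f_i-g_i)(n)$, and
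\[
  \beta_i=\eta_i\,c(g_i)\,c(f_i)^{-q}=\exp\bigl(q\ell_{n'}(f_i)-\ell_n(g_i)\bigr).
\]
The number $\beta_i$ has bounded degree. By \eqref{eq:small} and
\eqref{eq:height},
\[
  h(\beta_i)\ll(\log n)/Q+q,\qquad|\beta_i-1|\ll qn^{-1/e}.
\]
Fix $Q$ large, so that now $q\ll1$. For $n\ge n_0$, Liouville's inequality forces
$\beta_i=1$. As the exponent is small, $q\ell_{n'}(f_i)=\ell_n(g_i)$.

Define $\psi f_i=g_i/q$. Then $\ell_{n'}=\ell_n\circ\psi$ on $V^0$, and $\psi$
lies in a finite set that does not depend on $n$ and $n'$. Since $\beta_i=1$, we
have $h(\eta_i)\ll1$. By \eqref{eq:height} this means
$\|\phi x-\psi x\|\ll\|x\|/\log n$ on $V^0$. With \eqref{eq:phi} we get
\[
  \|\psi x\|\ge\|x\|\,\bigl(1-O(1/\log n)\bigr).
\]
Suppose that some map in our finite set shortens some vector. The last
inequality, applied to that vector, excludes that map for $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
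The unit ball of $V^0\otimes\R$ is a polytope with vertices
$y_1,\dots,y_l\in V^0$. By convexity,
\[
  \Phi(t):=\max_{x\in V^0,\ \|x\|\le1}|\ell_t(x)|=\max_i|\ell_t(y_i)| .
\]
Each $\ell_t(y_i)$ is a convergent power series in $t^{-1/e}$ without constant
term. It is not zero, because a multiple of $y_i$ comes from a non-constant
function of degree $0$. So $|\ell_t(y_i)|$ is strictly decreasing for
$t\ge n_0$. Hence $\Phi(n')<\Phi(n)$.

On the other hand, the map $\psi$ of Lemma~\ref{lem:exact} is injective, hence
bijective. Choose $y_i$ with $|\ell_n(y_i)|=\Phi(n)$ and put $x=\psi^{-1}y_i$.
Then $\|x\|\le1$ and $|\ell_{n'}(x)|=\Phi(n)$. So $\Phi(n')\ge\Phi(n)$, a
contradiction.
\end{proof}

\section{The simplest cubic fields}\label{sec:shanks}

Let $F=X^3-tX^2-(t+3)X-1$ and put $z=-\theta$. Then $\cK=\Q(z)$ is cyclic over
$\Q(t)$, with generator $\tau\colon z\mapsto1/(1-z)$. The poles of $t$ are
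$z=0,1,\infty$, and they are simple. We have $U=\langle-1,z,1-z\rangle$.

Fix a prime $p\ge5$ and a primitive $p$-th root of unity $\zeta$. Put
$k=\Q(\zeta)$, and let $\omega\colon\Gal(k/\Q)\to\mathbf{F}_p^\times$ be the
cyclotomic character. We shall apply Lemma~\ref{lem:runge} to a Heisenberg cover
of the $z$-line.

\subsection{The Heisenberg cover}
Let $x^p=z$ and $y^p=1-z$. Put
\[
  \cF=k(x,y),\qquad\delta=\prod_{i=1}^{p-1}(1-\zeta^ix)^i,\qquad
  \cM=\cF(w),\quad w^p=\delta .
\]

\begin{proposition}\label{prop:heis}
The extension $\cM/\Q(t)$ is Galois. Its group $\Gamma$ has order $3(p-1)p^3$,
and $|\Gamma_\infty|=(p-1)p$. The subgroup $N=\Gal(\cM/k(z))$ is non-abelian of
order $p^3$ and exponent $p$. The quotient
$\Gamma/N=\langle\tau\rangle\times\Gal(k/\Q)$ acts on the center $Z$ of $N$
through $\omega^2$.
\end{proposition}

\begin{proof}
One has $\delta(\zeta x)=\delta(x)\bigl((1-x)/y\bigr)^p$. So the two generators
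of $\Gal(\cF/k(z))$ lift to $\cM$, by
\[
  \alpha\colon(x,y,w)\mapsto(\zeta x,\,y,\,w(1-x)/y),\qquad
  \beta\colon(x,y,w)\mapsto(x,\,\zeta y,\,w).
\]
These substitutions have order $p$, and their commutator multiplies $w$ by
$\zeta^{\pm1}$. Multiplying the images of $w$ by roots of unity does not change
the commutator. Since $\Gal(\Qbar\cF/\Qbar(z))$ is abelian, $w\notin\Qbar\cF$. So
$N$ is as stated, and it is also the group of $\Qbar\cM/\Qbar(z)$.

The latter extension is unramified outside $0,1,\infty$. It is the only such
extension with group $N$, because $N$ is the largest quotient of class $2$ and
exponent $p$ of a free group of rank $2$. Extend $\tau$ to $\cF$ by
$(x,y)\mapsto(1/y,-x/y)$. By this uniqueness, Kummer theory and Hilbert's
Theorem~90,
\[
  \tau\delta=c\,\delta^mg^p\qquad\text{with }c\in k^\times,\ m\in\Z,\ g\in\cF .
\]
Evaluate at $(x,y)=(0,1)$. Up to $p$-th powers, $c$ equals
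$\prod_i(1-\zeta^i)^i$. The factors with indices $i$ and $p-i$ have product
$\pm(1-\zeta^i)^p\zeta^{i^2}$, and
\[
  \sum_{i=1}^{(p-1)/2}i^2=\frac{p(p^2-1)}{24}\equiv0\pmod p .
\]
So $c$ is a $p$-th power. Next, the automorphism $\zeta\mapsto\zeta^a$ fixing $x$
and $y$ sends $\delta^a$ to $\delta$, up to a $p$-th power. Thus all of
$\Gal(\cF/\Q(t))$ preserves the subgroup of $\cF^\times/\cF^{\times p}$ generated
by $\delta$. Hence $\cM/\Q(t)$ is Galois, of the stated degree.

At $z=0$ the functions $1-z$ and $\delta$ have value $1$, so they are $p$-th
powers in $k((x))$. This field is therefore the completion of $\cM$, and
$|\Gamma_\infty|=(p-1)p$.

Finally $Z\cong\bigwedge^2(N/Z)$ and $N/Z=\Gal(\cF/k(z))$. On $N/Z$ the group
$\Gal(k/\Q)$ acts by the scalar $\omega$. The element $\tau$ acts through an
integral matrix of order $3$, which has determinant $1$.
\end{proof}

\subsection{Descent to \texorpdfstring{$\Q(\zeta)$}{Q(zeta)}}

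\begin{lemma}\label{lem:herbrand}
There is no cyclic extension $E/k$ of degree $p$, unramified outside $p$ and
Galois over $\Q$, such that $\Gal(k/\Q)$ acts on $\Gal(E/k)$ through $\omega^2$.
\end{lemma}

\begin{proof}
We would have $E=k(a^{1/p})$, with the class of $a$ in the
$\omega^{-1}$-eigenspace of $k^\times/k^{\times p}$. Away from $p$, the ideal
$(a)$ is the $p$-th power of an ideal. The class of that ideal lies in the
$\omega^{-1}$-eigenspace of the $p$-part of the class group. By Herbrand's
theorem \cite[Theorem~6.17]{Washington}, this eigenspace is trivial unless $p$
divides the numerator of $B_2=1/6$. So we may assume that $a$ is a unit times a
power of $1-\zeta$. Modulo $p$-th powers such an element is a root of unity times
a real number. As $\omega^{-1}$ is odd, we may assume $a\in\mu_p$. But $\mu_p$
lies in the $\omega$-eigenspace, and $\omega\neq\omega^{-1}$ because $p\ge5$. So
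$a$ is a $p$-th power.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Let $n$ be large and $p\mid j(n)$. The field $K_n$ is real, so the value of
$z^a(1-z)^b$ at $n$ is a $p$-th power in $K_n$ for some
$(a,b)\not\equiv(0,0)\pmod p$. Put $N_n=N\cap\Gamma_n=\Gal(M_n/K_nk)$. Its image
in $N/Z$ has order at most $p$. So $N_n$ is an elementary abelian group.

We claim that $Z\not\subset N_n$. Suppose otherwise. The order of $\Gamma_n/N_n$
is prime to $p$, so $Z$ has a $\Gamma_n$-stable complement in $N_n$. Its fixed
field $E'$ is Galois over $\Q$, and $\Gal(E'/K_nk)=Z$. The degree $[K_nk:k]$
divides $3$, and $\tau$ acts trivially on $Z$. So $\Gal(E'/k)$ is the direct
product of $Z$ and a characteristic subgroup of order $1$ or $3$. The fixed field
$E$ of that subgroup is Galois over $\Q$ and cyclic of degree $p$ over $k$. By
Proposition~\ref{prop:heis}, $\Gal(k/\Q)$ acts on $\Gal(E/k)$ through $\omega^2$.

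The values of $z$ and $1-z$ at $n$ are units. So is the value of $\delta$, since
each $1-\zeta^ix$ divides $1-z$. Hence $M_n/K_nk$ is unramified outside $p$. The
ramification indices of $E/k$ outside $p$ therefore divide both $3$ and $p$, so
they are $1$. This contradicts Lemma~\ref{lem:herbrand} and proves the claim.

It follows that $|N_n|\le p$, and so $|\Gamma_n|\le3(p-1)p$. Therefore
\[
  |\Gamma_\infty\Gamma_n|\le3(p-1)^2p^2<3(p-1)p^3=|\Gamma| .
\]
By Lemma~\ref{lem:runge}, $n$ is bounded by a number computable from $\cM$, that
is, from $p$.
\end{proof}

\begin{remark}
The bound just obtained depends on $p$. Whether $j(n)$ is bounded for the
simplest cubic fields remains open. By Theorem~\ref{thmA}, the boundedness of
$j(n)$ in an arbitrary family is now a question about $U^{\ab}$ alone.
\end{remark}

\end{document}
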